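\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\fz}{\mathfrak z}
\newcommand{\iu}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Hysteresis and stability of partial locking\\ in the Kuramoto model with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bifurcation diagram of the mean field Kuramoto model with small inertia $m>0$ and an even unimodal frequency distribution. A branch of linearly unstable partially locked states leaves mixing in the direction of weaker coupling and turns around at a fold. Outside an exponentially small neighborhood of the fold, the returning branch is nonlinearly asymptotically stable. The onset of synchronization is therefore discontinuous and hysteretic however small $m$ is, as Barr\'e and M\'etivier predicted. The hysteresis interval has length of order $m^2$, the gap in the order parameter is of order $m$, and we compute both constants. The main step is a nonlinear Landau damping theorem for partially locked states whose proof does not use the Ott--Antonsen structure, which inertia destroys. The results extend to Erd\H{o}s--R\'enyi and small-world graphs.
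\end{abstract}

\section{Introduction}

We are concerned with a large population of damped rotators,
\begin{equation}\label{KM}
m\ddot\theta_i+\dot\theta_i=\omega_i+\frac Kn\sum_{j=1}^n a_{ij}\sin(\theta_j-\theta_i),\qquad 1\le i\le n.
\end{equation}
The intrinsic frequencies $\omega_i$ are independent with density $g$, $K>0$ is the coupling strength, and $m$ is the inertia. Until Section~\ref{sec.examples} we take $a_{ij}=1$. The normalization of \cite{CM} is $m=1$, with a coupling constant equal to half of ours. After a change of the unit of time, small inertia is the same as a narrow distribution of frequencies.

For $m=0$ and an even unimodal $g$, the scenario conjectured by Kuramoto has been proved. Mixing, the state with uniformly distributed phases, is stable below a critical coupling and undergoes a supercritical pitchfork bifurcation there \cite{Chi,Die16,FGG}. The partially locked states (PLS) that take over are asymptotically stable too \cite{MS,DFG,Die17}.

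For $m>0$ there are two incompatible accounts. Tanaka, Lichtenberg and Oishi \cite{TLO} found a discontinuous, hysteretic transition at large inertia and explained it by the bistability of a single driven pendulum; see also \cite{ONBT}. Barr\'e and M\'etivier \cite{BM} argued, from a formal unstable manifold expansion and simulations, that the transition is discontinuous for \emph{every} $m>0$, even when no pendulum is bistable. The approximate self-consistency equation of Gao and Efstathiou \cite{GE} points the same way. On the other hand, Chiba and Medvedev \cite{CM} located the critical coupling $K_c$ rigorously and proved linear stability of mixing below it. Assuming that a center manifold exists, they then obtained a supercritical pitchfork. There are rigorous nonlinear results for finitely many oscillators \cite{CDHR} and for the homogeneous state of the noisy model \cite{CHXZ}, and a recent analysis of the stationary onset problem with noise \cite{KS}. To our knowledge, nonlinear stability of a PLS in the noiseless mean field model with inertia has not been established in the literature.

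As $n\to\infty$, the distribution $f(t)$ of $(\theta,v,\omega)\in\T\times\R^2$, where $v=\dot\theta$, solves the Vlasov equation
\begin{equation}\label{Vlasov}
\partial_tf+\partial_\theta(vf)+\frac1m\,\partial_v\Big[\big(\omega-v+K\Im(he^{-\iu\theta})\big)f\Big]=0,
\qquad h(t)=\int e^{\iu\theta}\,df(t).
\end{equation}
Solutions are probability measures transported along characteristics. They exist, are unique, and on bounded time intervals depend continuously on the data in the weak topology \cite{Dob}. The modulus $r=|h|$ is the order parameter. Mixing is the steady state $f_{mix}=(2\pi)^{-1}g(\omega)\delta(v-\omega)$.

We settle the nature of the transition for small inertia (Theorem~\ref{thm.main}). Mixing and a PLS are \emph{both} nonlinearly asymptotically stable on an interval of couplings below $K_c$. The lower end $K_*$ of the branch of PLS and the order parameter $r_+$ of the stable PLS satisfy
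\begin{equation}\label{asym}
K_c-K_*\sim\frac{256\,m^2}{9\pi^3|g''(0)|},\qquad
r_+(K_*)\sim\frac{16\,g(0)^2}{3|g''(0)|}\,m,\qquad
r_+(K_c)\sim\frac{32\,g(0)^2}{3|g''(0)|}\,m
\end{equation}
as $m\to0$.

The main difficulty is the stability of the PLS. The proofs in \cite{DFG,Die17} use a closed system for the positive Fourier modes, which exists because the phases move by M\"obius transformations. Inertia creates all harmonics and destroys this structure. We work with trajectories instead. The delicate oscillators are those near the boundary between locking and drifting. They linger near a saddle-node, and the angle variable degenerates there. We cut this region into dyadic layers and show that the nonlinear echoes of the layers are summable. The outcome is Theorem~\ref{thm.stab}: a spectral condition implies asymptotic stability, with decay $t^{-b}$ for every $b<3$.

Several ingredients have precedents. A Volterra equation with a modulated phase is used in \cite{Die17}, and the treatment of echoes in finite regularity goes back to \cite{FR,FGG}. Action--angle variables are used for inhomogeneous states of the Vlasov--HMF model in \cite{FHR,FRS}.

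Section~\ref{sec.states} constructs the PLS and defines stability. Section~\ref{sec.spectral} derives the eigenvalue equations, and Section~\ref{sec.stab} proves nonlinear stability. Section~\ref{sec.bif} establishes the bifurcation diagram, and Section~\ref{sec.examples} carries it over to graphs.

\section{The steady states}\label{sec.states}

We write $\jb t=1+|t|$, denote by $\|\cdot\|_r$ the $C^r$ norm in $(\theta,\omega)\in\T\times\R$, and fix an exponent $b\in(5/2,3)$. The following assumption covers Gaussian and Lorentzian densities.

\begin{assumption}\label{as.g}
The probability density $g$ is smooth, even, and nonincreasing on $\R^+$. Moreover, $g''(0)<0$ and $|g^{(j)}(\omega)|\le C_j\jb\omega^{-2-j}$ for all $j\ge0$.
\end{assumption}

To study a state with $Kh=a>0$, we multiply time by $a$ and divide $v$, $\omega$ and the measure $f$ by $a$. The characteristics become
\begin{equation}\label{char}
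\mu\ddot\theta+\dot\theta=\omega+\Im(qe^{-\iu\theta}),\qquad q=K\int e^{\iu\theta}df,\qquad \mu=ma,
\end{equation}
and the $\omega$-marginal of $f$ becomes $G(\omega)=g(a\omega)$. The state in question has $q=1$. We use these units unless stated otherwise.

We shall often need the following estimate. Let $\|\mathcal V-\omega\|_r+\|c\|_r\le C$, and let $\mu$ be small in terms of $r$ and $C$. Then solutions of $\mu(Z_t+\mathcal VZ_\theta+cZ)+Z=S$ satisfy
\begin{equation}\label{transport}
\|Z(t)\|_r\le e^{-t/2\mu}\|Z(0)\|_r+\frac1\mu\int_0^te^{-(t-s)/2\mu}\|S(s)\|_r\,ds.
\end{equation}
To see this, differentiate the equation and integrate along characteristics. The commutators are $O(\|Z\|_r)$ and are absorbed by half of the damping. For time independent coefficients, \eqref{transport} shows that the stationary problem has a unique bounded solution, with $\|Z\|_r\le2\|S\|_r$.

\begin{lemma}\label{lem.V}
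There is an absolute constant $\mu_0>0$ such that for $\mu\le\mu_0$ the equation
\begin{equation}\label{V}
\mu VV_\theta+V=\omega-\sin\theta
\end{equation}
has a solution $V=\omega+Y$ with $\|Y\|_{20}\le C$, $\|Y_\omega\|_{18}\le C\mu$, and $V(-\theta,-\omega)=-V(\theta,\omega)$.
\end{lemma}

\begin{proof}
Given $Y$, solve $\mu(\omega+Y)\tilde Y_\theta+\tilde Y=-\sin\theta$. The map $Y\mapsto\tilde Y$ preserves a ball of $C^{21}$ and is a contraction on it in the uniform norm. Its fixed point is odd by uniqueness. Put
\begin{equation}\label{Lz}
\cL_z=1+\mu(z+V\partial_\theta+V_\theta),\qquad \Re z\ge0.
\end{equation}
By \eqref{transport}, $\|\cL_z^{-1}S\|_r\le2\|S\|_r$ for $r\le18$. Finally, $\cL_0Y_\omega=-\mu Y_\theta$.
\end{proof}

The graph $v=V(\theta,\omega)$ is invariant when $q=1$. On it the phases obey
\begin{equation}\label{flow}
\dot\theta=V=\frac{\omega-\sin\theta}{1+\mu V_\theta}.
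\end{equation}
For $|\omega|<1$, let $\E_\omega$ denote evaluation at the stable zero $\theta_s=\arcsin\omega$. For $|\omega|>1$, let it denote the average with respect to the normalized measure $d\theta/|V|$. Let $f_a$ be the measure on the graph of $V$ with marginal $G$ and conditional expectations $\E_\omega$. The average of $\sin\theta$ under $f_a$ vanishes by symmetry. Hence $f_a$ is a steady state exactly when
\begin{equation}\label{self}
\frac1K=\Psi(a):=\int G(\omega)\,\E_\omega\cos\theta\,d\omega.
\end{equation}
These states and their rotations are the PLS. Their order parameter is $r=a/K$.

Perturbations must have some regularity in $\omega$, since there is no phase mixing otherwise. They also must not place mass exactly on the unstable zeros of $V$. The next definition expresses both requirements. In it, $c_0$ is a small constant depending only on $b$.

\begin{definition}\label{def.reg}
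A \emph{sheet} is a measure $w(\omega)\,d\omega$, $w\ge0$, placed on a curve $\theta=\vartheta(\omega)$, $v=(V+P)(\vartheta(\omega),\omega)$, where $\|P\|_9\le c_0$ and
\[
\vartheta\in C^1,\ \ |\vartheta|\le2\pi,\ \ \vartheta'\ge-c_0\ \text{ on }|\omega|<1,\qquad
\|\vartheta'\|_{C^2}\le c_0\ \text{ on }|\omega|>1.
\]
A measure with marginal $G$ is \emph{$M$-regular} if it is the integral, against some measure $\pi(d\xi)$, of a measurable family of sheets $(w_\xi,\vartheta_\xi,P_\xi)$ with
\begin{equation}\label{reg}
\sum_{j\le4}d(\omega)^j\int|\partial_\omega^jw_\xi(\omega)|\,\pi(d\xi)\le M\jb\omega^{-2}\quad(|\omega|\ne1),
\qquad d(\omega)=\min\{1,||\omega|-1|\}.
\end{equation}
Near mixing we do not rescale. We take $V=\omega$ and $d=1$, and require $\|\vartheta'\|_{C^2}\le c_0$ on all of $\R$.
\end{definition}

The state $f_a$ is regular. It consists of the sheet $\vartheta=\theta_s$ over $|\omega|<1$ and of sheets with constant $\vartheta$ over $|\omega|>1$, for which \eqref{reg} follows from \eqref{symbols} below. Its images under $C^9$-small, $\omega$-dependent deformations of $(\theta,v)$ are regular as well. So are its mollifications in $(\theta,v)$, which are absolutely continuous. So is every density with marginal $G$ that is supported in $|v-V|\le c_0$ and whose derivatives up to order four are $O(\jb\omega^{-2})$. The class is closed under convex combinations.

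\begin{definition}\label{def.stab}
A steady state $f_a$ is \emph{asymptotically stable} if for all $M,\eta>0$ it has a weak neighborhood $\mathcal N$ with the following property. For every $M$-regular $f(0)\in\mathcal N$ there is a phase $\varphi(t)$ with $\varphi(0)=0$ and
\[
|q(t)e^{-\iu\varphi(t)}-1|+|\dot\varphi(t)|\le\eta\jb t^{-b}\qquad(t\ge0),
\]
and $f(t)$ converges weakly to the rotation of $f_a$ by $\varphi(\infty)$. For mixing we require instead that $|h(t)|\le\eta\jb t^{-b}$ and $f(t)\to f_{mix}$ weakly.
\end{definition}

\section{The spectral analysis}\label{sec.spectral}

\subsection{The setting}\label{sec.setting}

By symmetry it suffices to describe $\omega\ge0$. For $\omega>1$ we introduce the frequency and the angle of \eqref{flow},
\[
\Omega=2\pi\Big(\int_\T\frac{d\theta}V\Big)^{-1},\qquad \psi=\Omega\int_{-\pi/2}^\theta\frac{d\theta'}{V}.
\]
Then $\dot\psi=\Omega$, and $\E_\omega$ is the mean over $\psi$. The function $\Omega$ is increasing because $V_\omega>1/2$.

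We divide the frequencies into \emph{layers}, each with a scale $\lambda\in\{1,\frac12,\frac14,\dots\}$. The locked layers are dyadic intervals on which $1-\omega\asymp\lambda^2$. The drifting layers come from a smooth partition of unity $\{\chi(\Omega)\}$. Its members are dyadic, with $\Omega\asymp\lambda$, for $\Omega\le1$. For $\Omega\ge1$ they have unit width, and $\lambda=1$. On each layer put
\[
L=\log(2/\lambda),\qquad N(w)=\max_{j\le3}\,\sup|(\lambda^2\partial_\omega)^jw|.
\]
The Sobolev inequality on the layer and \eqref{reg} give
\begin{equation}\label{N}
\int N(w_\xi)\,\pi(d\xi)\lesssim M\jb\omega^{-2}.
\end{equation}

Let $x$ be the distance on $\T$ from $\theta$ to $\pi/2$. On a drifting layer with $\lambda<1$, set $\varrho=\sqrt{\omega-\sin\theta}\asymp x+\lambda$. If $\lambda=1$, set $\varrho=1$. We write $A\in S^p$ if
\[
|\partial_\theta^i\partial_\omega^jA|\lesssim\varrho^{p-i}\lambda^{-2j}
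\]
for the finitely many $i,j$ that are used. The constants are uniform in the layer and in $\mu\le\mu_0$. Functions with bounded derivatives belong to $S^0$, and to $S^1$ if they vanish at the saddle-node $(\theta,\omega)=(\pi/2,1)$.

For $\lambda<1$, formula \eqref{flow} gives $V^{\pm1}\in S^{\pm2}$. Also $\int V^{-1}d\theta\asymp\lambda^{-1}$ and $\int V_\omega V^{-2}d\theta\asymp\lambda^{-3}$, while $|\int_{-\pi/2}^\theta\varrho^{-2}|\lesssim\varrho(\theta)^{-1}$ for $|\theta+\pi/2|\le\pi$. It follows that
\begin{equation}\label{symbols}
(\Omega/V)^{\pm1}\in\lambda^{\pm1}S^{\mp2},\qquad \psi\in\lambda S^{-1},\qquad
\omega_\Omega:=\frac{d\omega}{d\Omega}\in\lambda S^0,\qquad\omega_\Omega\asymp\lambda,
\end{equation}
where $\psi$ is taken in the period $|\theta+\pi/2|\le\pi$. These relations also hold for $\lambda=1$, where $V$ is comparable to $\omega$.

Let $\cD=\lambda\partial_\Omega$, taken at fixed $\psi$. Then $\partial_\psi=(V/\Omega)\partial_\theta$ and $\cD=\lambda\omega_\Omega(\partial_\omega-\psi_\omega\partial_\psi)$. Therefore
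\begin{equation}\label{calculus}
A\in S^p\quad\Longrightarrow\quad|\partial_\psi^i\cD^lA|\lesssim\varrho^p(\varrho/\lambda)^i.
\end{equation}
A perturbation $F(\theta,\omega)$ of the vector field $V$ becomes $U=\Omega F/V\in\lambda S^{-2}$ in the angle variable. Subscripts $n,k$ will denote Fourier coefficients in $\psi$.

\begin{lemma}\label{lem.Fourier}
Let $\phi(\theta)$ be smooth. On a drifting layer $|\phi_0-\phi(\pi/2)|\lesssim\lambda L$, and for $l\le3$ and $n\ne0$,
\[
|\cD^l\phi_n|\lesssim\frac{\lambda L}{\jb{n\lambda}},\qquad
|\cD^lU_k|\lesssim\frac{L\,\|F\|_7}{\lambda\jb k^3\jb{k\lambda}}.
\]
\end{lemma}

\begin{proof}
Use \eqref{calculus} and $d\psi\asymp\lambda\varrho^{-2}d\theta$. Since $A=\phi-\phi(\pi/2)\in S^1$, the $L^1(d\psi)$ norms of $\cD^lA$ and $\partial_\psi\cD^lA$ are $O(\lambda L)$ and $O(1)$. When $\|F\|_7\le1$, the norms of $\partial_\psi^i\cD^lU$ for $i=0,3,4$ are $O(\lambda^{-1})$, $O(\lambda^{-1}L)$ and $O(\lambda^{-2})$.
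\end{proof}

\subsection{The response kernel}

Let $\Theta_\tau$ be the flow of \eqref{flow}. The linear response of an observable $\phi$ to an impulse $F$ is
\[
\Lambda_\tau[F;\phi]=\int G\,\E_\omega\big[F\,\partial_\theta(\phi\circ\Theta_\tau)\big]\,d\omega.
\]
A drifting layer and a locked layer contribute, respectively,
\begin{equation}\label{layerkernel}
\sum_{n}\int\chi\,G\,\omega_\Omega\,\iu n\phi_nU_{-n}e^{\iu n\Omega\tau}d\Omega
\qquad\text{and}\qquad
\int G\,\phi'(\theta_s)F(\theta_s,\omega)e^{-\alpha\tau}d\omega,
\end{equation}
where $\alpha=-V_\theta(\theta_s,\omega)\asymp\lambda$. Both expressions are
\begin{equation}\label{layerbound}
O\big(N(G)\,\|F\|_8\,\lambda^2L^2\jb{\lambda\tau}^{-3}\big).
\end{equation}
For the first one this follows from Lemma~\ref{lem.Fourier} and three integrations by parts. Summing over the layers, we find that $|\Lambda_\tau[F;\phi]|/\|F\|_8$ has a majorant in $L^1(\R^+)$. We denote the Laplace transform in $\tau$ by $\hat\Lambda_z$.

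\subsection{The eigenvalue equations}

To remove the rotational symmetry, define $\varphi$ and $u=u_1+\iu u_2$ by
\[
qe^{-\iu\varphi}=1+u,\qquad\dot\varphi=u_2,\qquad\varphi(0)=0,
\]
and measure $\theta$ from $\varphi(t)$. A graph $v=V+Z(t,\theta,\omega)$ is transported by \eqref{char} if
\begin{equation}\label{Z}
\mu\big(Z_t+(V+Z-\dot\varphi)Z_\theta+V_\theta Z\big)+Z=-u_1\sin\theta+u_2\cos\theta+\mu\dot\varphi V_\theta.
\end{equation}
On this graph $\dot\theta=V+Z-\dot\varphi$. Let $Z^{lin}$ solve \eqref{Z} with zero data and with the term $(Z-\dot\varphi)Z_\theta$ omitted, and put $F^{lin}=Z^{lin}-\dot\varphi$. The linearized feedback is
\begin{equation}\label{feedback}
(\mathbf k*u)(t)=K\int_0^t\Lambda_{t-s}[F^{lin}(s);e^{\iu\theta}]\,ds.
\end{equation}
By \eqref{transport} and \eqref{layerbound}, $\mathbf k$ is a real $2\times2$ matrix kernel in $L^1(\R^+)$. It is diagonal by the symmetry $(\theta,\omega)\mapsto(-\theta,-\omega)$. For $\Re z\ge0$ define
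\[
k_1=\hat\Lambda_z[-\cL_z^{-1}\sin\theta;\cos],\qquad
k_2=\hat\Lambda_z[\cL_z^{-1}\cos\theta;\sin],\qquad
k_0=\hat\Lambda_z[1-\mu\cL_z^{-1}V_\theta;\sin].
\]

\begin{lemma}\label{lem.eig}
We have $\Psi(a)-k_2(z)=zk_0(z)$ and $k_1(0)=(a\Psi)'(a)$. If $K\Psi(a)=1$, then
\[
I-\hat{\mathbf k}(z)=K\operatorname{diag}\big(K^{-1}-k_1(z),\ (1+z)k_0(z)\big).
\]
\end{lemma}

\begin{proof}
Invariance of $\E_\omega$ gives $\frac d{d\tau}\Lambda_\tau[1;\sin]=\Lambda_\tau[V_\theta;\sin]$, and $\Lambda_0[1;\sin]=\Psi$. Thus $\hat\Lambda_z[z-V_\theta;\sin]=\Psi$. Differentiating \eqref{V} in $\theta$ gives $\cL_0V_\theta=-\cos\theta$. Hence $\cL_z^{-1}\cos\theta=-V_\theta+\mu z\cL_z^{-1}V_\theta$, and the first identity follows. The last identity follows because $\hat{\mathbf k}=K\operatorname{diag}(k_1,k_2-k_0)$.

The field $F=-\cL_0^{-1}\sin\theta$ is the derivative of $V$ with respect to a constant real $q$ at $q=1$. At $z=0$, the Laplace transforms of \eqref{layerkernel} are the integrals against $\chi G\,d\omega$ and $G\,d\omega$ of
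\[
-\Omega^{-1}\sum_{n\ne0}\phi_nU_{-n}\qquad\text{and}\qquad\phi'(\theta_s)F/\alpha.
\]
These are the derivatives of $\E_\omega\phi$ in the direction $F$. They are $O(L^2/\lambda)$, hence locally integrable in $\omega$. So $k_1(0)$ is the derivative at $q=1$ of $\int G\,\E_\omega\cos\theta\,d\omega$ computed in the field $q$. That integral equals $q\Psi(aq)$.
\end{proof}

The eigenvalue equations of $f_a$ are therefore $k_1(z)=1/K$ and $k_0(z)=0$. For mixing we take $V=\Omega=\omega$, $\psi=\theta$, $\varphi=0$ and $u=Kh$, and all layers are drifting with $\lambda=1$. The same computation gives the eigenvalue equation of \cite{BM,CM},
\begin{equation}\label{D}
\frac1K=D(z):=\frac12\int\frac{g(\omega)\,d\omega}{(z-\iu\omega)(1+m(z-\iu\omega))},\qquad
D(0)=\frac\pi2g(0)-\frac m2\int\frac{g(\omega)\,d\omega}{1+m^2\omega^2}.
\end{equation}
We call a state \emph{linearly unstable} if one of its eigenvalue equations has a root with $\Re z>0$.

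\section{Asymptotic stability}\label{sec.stab}

\begin{theorem}\label{thm.stab}
Let $0<ma\le\mu_0$ and $K\Psi(a)=1$. If
\begin{equation}\label{criterion}
k_1(z)\ne1/K\quad\text{and}\quad k_0(z)\ne0\qquad\text{for all }\Re z\ge0,
\end{equation}
then $f_a$ is asymptotically stable. If $m\le\mu_0$ and $D(z)\ne1/K$ for $\Re z\ge0$, then mixing is asymptotically stable.
\end{theorem}

The proof rests on an estimate for externally driven oscillators. In this section constants may depend on $g,a,m,b,M$ and $\phi$.

\begin{lemma}\label{lem.mix}
There is $\eta_0=\eta_0(b)>0$ with the following property. Let $f(0)$ be $M$-regular. Suppose that on $[0,t]$ the phases on the sheet $\xi$ obey $\dot\theta=V+F_\xi(s,\theta,\omega)$, where
\[
\|F_\xi(s)\|_8\le\eta_0\jb s^{-b},\qquad\|F_\xi(s)-F(s)\|_8\le C\jb s^{-2b}
\]
for some $F$ independent of $\xi$. For smooth $\phi(\theta)$ put
\[
R(t)=\int\phi\,df(t)-\int\phi\,df_a-\int_{t/2}^t\Lambda_{t-s}[F(s);\phi]\,ds.
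\]
\begin{enumerate}
\item[(i)] $|R(t)|\lesssim t^{-b}$ for large $t$. This remains true if $\phi$ is multiplied by a function in $C_c^\infty(\R_\omega)$.
\item[(ii)] Consider a sequence of such configurations, with common constants and with $t\to\infty$. Suppose that at every fixed time the distribution of $(\theta,\omega)$ converges weakly to that under $f_a$. Then $R(t)=o(t^{-b})$ along the sequence.
\end{enumerate}
\end{lemma}

We first deduce the theorem, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm.stab}]
We may assume that $\eta$ is small. Suppose $|u(s)|\le\eta\jb s^{-b}$ on $[0,t]$, and solve \eqref{Z} with $Z_\xi(0)=P_\xi$. By \eqref{transport}, the solution exists on $[0,t]$ and satisfies $\|Z_\xi(s)\|_9\lesssim(c_0+\eta)\jb s^{-b}$. Applying \eqref{transport} to $Z_\xi-Z^{lin}$ gives $\|Z_\xi(s)-Z^{lin}(s)\|_8\lesssim\jb s^{-2b}$. The sheet $\xi$ stays on the graph of $V+Z_\xi$. So for small $c_0$ and $\eta$, Lemma~\ref{lem.mix} applies with $F_\xi=Z_\xi-\dot\varphi$ and $F=F^{lin}$.

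We claim that the bound on $u$ holds for all time if $\mathcal N$ is small enough. Otherwise there are $M$-regular data $f^n(0)\to f_a$ and first times $t_n$ at which $|u^n(t_n)|=\eta\jb{t_n}^{-b}$. By continuous dependence, $u^n\to0$ and $f^n(s)\to f_a$ on bounded intervals. In particular $t_n\to\infty$. Define
\[
v_n(\tau)=t_n^b\,u^n(t_n+\tau)\quad\text{for }-t_n/2\le\tau\le0,\qquad v_n(\tau)=0\quad\text{for }\tau<-t_n/2.
\]
These functions are uniformly bounded, and $|v_n(0)|\to\eta$.

Fix $\tau\le0$ and apply Lemma~\ref{lem.mix}(ii) at time $t=t_n+\tau$ with $\phi=e^{\iu\theta}$. It gives
\[
u^n(t)=K\int_{t/2}^t\Lambda_{t-s}[F^{lin}(s);e^{\iu\theta}]\,ds+o(t_n^{-b}).
\]
The kernel $\Lambda$ is integrable and the memory in $F^{lin}$ decays exponentially. Hence the delays larger than $T$ in this expression contribute at most $\epsilon(T)t_n^{-b}$, where $\epsilon(T)\to0$ as $T\to\infty$. It follows that the uniformly bounded functions $e_n=v_n-\mathbf k*v_n$ tend to zero pointwise on $(-\infty,0]$.

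We now use the Paley--Wiener theorem \cite[Ch.~2, Thm.~4.1]{GLS}. It states that if $\mathbf k\in L^1(\R^+)$ and $I-\hat{\mathbf k}(z)$ is invertible for $\Re z\ge0$, then $\delta-\mathbf k$ has a convolution inverse $\delta+\mathbf r$ with $\mathbf r\in L^1(\R^+)$. The hypothesis holds by \eqref{criterion} and Lemma~\ref{lem.eig}. Thus $v_n(0)=e_n(0)+(\mathbf r*e_n)(0)\to0$ by dominated convergence, which is a contradiction.

The claim gives the estimate in Definition~\ref{def.stab}, with $2\eta$ in place of $\eta$. Weak convergence follows from Lemma~\ref{lem.mix}(i) and the decay of $Z_\xi$. The proof for mixing is the same. It uses only the drifting layers with $\lambda=1$ in the argument below.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.mix}]
Fix $0<\kappa<(3-b)/4$ and put $\lambda_0=t^{\kappa-1}$. We estimate the contribution of a single sheet $\theta(s,\omega)$ on $\omega\ge0$, and integrate over $\xi$ by means of \eqref{N}. A factor depending on $\omega$ in $\phi$ can be absorbed in the weight $w$.

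The derivative $\theta_\omega$ solves
\begin{equation}\label{twist}
\dot\theta_\omega=(V+F_\xi)_\theta\,\theta_\omega+(V+F_\xi)_\omega,\qquad (V+F_\xi)_\omega\ge\tfrac12,
\end{equation}
with $\theta_\omega(0)\ge-c_0$. For small $c_0$, therefore, $\theta_\omega>0$ when $s\ge1$ and $\omega\neq1$.

\smallskip\noindent
\emph{Step 1: the layers with $\lambda\le\lambda_0$.}
Here $|\omega-1|\lesssim\lambda_0^2$. On a time interval $[S,2S]$ with $S\ge1$ we have $|\dot\theta|\lesssim x^2+(\lambda_0+S^{-1})^2$. So an oscillator makes $O(1+\lambda_0S)$ turns during it. Consequently, on either side of $\omega=1$, the increasing function $\theta(t,\cdot)$ has a range of length $O(\lambda_0t)$.

Choose $C_2$ so large that $V\asymp x^2$ for $x\ge C_2\lambda_0/2$. For $s\ge t/2$ we have $|F_\xi|\lesssim t^{-b}\ll\lambda_0^2$. Suppose that $x(t)\ge C_2\lambda_0$. Followed backwards, the trajectory reaches $\theta=\pi/2+C_2\lambda_0/2$ modulo $2\pi$ at a time $s'$ with $t-s'\lesssim1/\lambda_0$. On $[s',t]$,
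\[
\frac d{ds}\log V=V_\theta+O(t^{-b}/\lambda_0).
\]
Hence the propagator of \eqref{twist} from $s$ to $t$ is comparable to $V(t)/V(s)$, and
\[
\theta_\omega(t)\gtrsim V(t)\int_{s'}^t\frac{ds}{V}\gtrsim x(t)^2\int_{C_2\lambda_0/2}^{C_2\lambda_0}\frac{dx}{x^4}\gtrsim\frac{x(t)^2}{\lambda_0^3}.
\]
Changing variables from $\omega$ to $\theta$, we obtain
\[
\int_{|\omega-1|\lesssim\lambda_0^2}x(t,\omega)\,d\omega\lesssim\lambda_0^3+\lambda_0t\int_{C_2\lambda_0}^\pi\lambda_0^3\,\frac{dx}x\lesssim t^{4\kappa-3}\log t.
\]
Also $|\E_\omega\phi-\phi(\pi/2)|\lesssim\lambda_0\log t$ in this region. There are $O(\log t)$ layers with $t^{-2}\le\lambda\le\lambda_0$, and the thinner ones have total mass $O(t^{-4})$. So these layers contribute $O(t^{4\kappa-3}\log^2t)$ to $\int\phi\,d(f(t)-f_a)$. By \eqref{layerbound}, they contribute $O(t^{-b}\lambda_0\log^2t)$ to the integral of $\Lambda$. Both terms are $o(t^{-b})$.

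\smallskip\noindent
\emph{Step 2: the locked layers with $\lambda>\lambda_0$.}
Take $c\lambda$-neighborhoods of the two zeros of $V$, with $c$ small. Then $|V_\theta|\asymp\lambda$ inside them and $|V|\gtrsim x^2+\lambda^2$ outside. For $s\ge t/8$ we have $\|F_\xi\|_1\ll\lambda^2$.

If a trajectory stays in the unstable neighborhood throughout $[t/8,t/4]$, then \eqref{twist} gives $\theta_\omega(t/4)\gtrsim e^{c'\lambda t}$. Since $\theta(t/4,\cdot)$ is increasing with range of length $O(t)$, these frequencies have measure $O(te^{-c't^\kappa})$. Every other trajectory enters the stable neighborhood before time $t/4+C/\lambda$ and stays there. On $[t/2,t]$ the deviation $y=\theta-\theta_s$ then satisfies
\[
|y|\lesssim t^{-b}/\lambda,\qquad\dot y=-\alpha y+F(s,\theta_s,\omega)+O(t^{-2b}\lambda^{-2}).
\]
Therefore
\[
\phi(\theta(t))-\phi(\theta_s)=\phi'(\theta_s)\int_{t/2}^te^{-\alpha(t-s)}F(s,\theta_s,\omega)\,ds+O(t^{-2b}\lambda^{-3}).
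\]
The first term is the one prescribed by \eqref{layerkernel}. The errors add up to $O(t^{-2b}/\lambda_0)=o(t^{-b})$.

\smallskip\noindent
\emph{Step 3: derivatives of the angle in a drifting layer with $\lambda>\lambda_0$.}
Write the angle of the oscillator as $\psi(s)=\Omega s+\delta(s)$. Let primes denote derivatives along the sheet with respect to $\ell=\Omega/\lambda$. We claim that for $1/\lambda\le s\le t$,
\begin{equation}\label{delta}
|\delta'|\le C_1,\qquad|\delta''|\lesssim1+\lambda s^{3-b},\qquad|\delta'''|\lesssim\lambda s^{4-b},
\end{equation}
for some $C_1\ge1$.

We first prove this at $s=1/\lambda$, where it is clear if $\lambda=1$. For $\lambda<1$, the early perturbation is not small in the angle variable, so we subtract a reference solution. (This is the Riccati analogue of using a Jost solution at zero energy.) Let $\pi/2+x_*(s)$ be the trajectory with $\omega=1$ and $x_*(1/\lambda)=0$. Since $|\dot x_*|\le Cx_*^2+\eta_0\jb s^{-b}$ and $\eta_0$ is small, backward integration gives $|x_*(s)|\lesssim\jb s^{1-b}$. The function $y=\theta-x_*$ solves
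\[
\dot y=V(y,\omega)+E(s,y,\omega),\qquad\|E(s)\|_7\lesssim\jb s^{1-b},\qquad E(s,\pi/2,1)=0.
\]
Thus $E\in\jb s^{1-b}S^1$. On $[0,1/\lambda]$ we evaluate $\psi$ and $\varrho$ at $y$, which makes no difference at the final time. Then $\dot\psi=\Omega+U$ with $U=\Omega E/V$, and by \eqref{calculus},
\begin{equation}\label{early}
|\partial_\psi^i\cD^lU|\lesssim\jb s^{1-b}(\varrho/\lambda)^{i-1}.
\end{equation}
In particular $\int|U_\psi|\,ds\lesssim1$. Moreover, $\psi$ and $y$ move by $O(1)$ during $[0,1/\lambda]$. Integrating the equation for $y$ therefore gives $\int_0^{1/\lambda}\varrho^2ds\lesssim1$.

Put $\mathsf w(s)=\lambda(\varrho^{-1}+\jb s)\lesssim1$. Since $|\frac d{ds}\varrho^{-1}|\lesssim1+\jb s^{1-b}\varrho^{-1}$, Gronwall's inequality gives $\mathsf w(s')\lesssim\mathsf w(s)$ for $s'\le s$. At $s=0$, \eqref{symbols} and the bounds on $\vartheta$ give $|\psi^{(j)}|\lesssim\lambda/\varrho$ for $1\le j\le3$. The derivatives solve
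\[
\dot\psi^{(j)}=U_\psi\psi^{(j)}+\lambda\,\mathbf 1_{j=1}+R_j.
\]
If the derivatives of order less than $j$ are $O(\mathsf w)$, then \eqref{early} yields
\[
|R_j|\lesssim\jb s^{1-b}\,\frac\lambda\varrho\,(1+\jb s\varrho)^j\lesssim\jb s^{1-b}\,\mathsf w+\lambda\jb s^{j+1-b}\varrho^{j-1}.
\]
For $j=1$ we get $|\psi'|\lesssim\mathsf w$. For $j=2$, the Cauchy--Schwarz inequality gives $\int_0^s\jb{s'}^{3-b}\varrho\,ds'\lesssim\jb s^{7/2-b}\le\jb s$, so $|\psi''|\lesssim\mathsf w$. For $j=3$ we get $|\psi'''|\lesssim1+\lambda^{b-3}\int\varrho^2ds\lesssim\lambda^{b-3}$. This is \eqref{delta} at $s=1/\lambda$.

For $s\ge1/\lambda$ we return to $\theta$ and $U=\Omega F_\xi/V$. Now \eqref{calculus} bounds $\partial_\psi^i\cD^lU$ by $Cs^{-b}\lambda^{-1}$ for $i\le2$, and by $Cs^{-b}\lambda^{-2}$ for $i=3$. Again $\int|U_\psi|\,ds\lesssim1$, so $|\psi'|\lesssim\lambda s$. It follows that $|\dot\delta'|\lesssim s^{1-b}$. In turn, $|R_2|\lesssim\lambda s^{2-b}$ and $|R_3|\lesssim\lambda s^{3-b}$. Integration proves \eqref{delta}.

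\smallskip\noindent
\emph{Step 4: oscillatory integrals in a drifting layer with $\lambda>\lambda_0$.}
Let $A(\ell)$ be supported in the layer, with $\|A\|_{C^3}\lesssim1$. For $\nu\in\mathbb Z$ and $1/\lambda\le s\le t$ put
\[
I=\int A\,e^{\iu X\ell+\iu\nu\delta(s)}d\ell.
\]
We need two bounds. The first is
\begin{equation}\label{I1}
|I|\lesssim\jb\nu\,|X|^{-3}\lambda s^{4-b}\qquad\text{if }|X|\ge2C_1|\nu|\ \text{ and }\ |X|\gtrsim\lambda s|\nu|.
\end{equation}
To prove it, integrate by parts once against $e^{\iu X\ell}$. This replaces $A$ by $\iu X^{-1}(A'+\iu\nu\delta'A)$. Then integrate by parts twice against the full phase $\Phi=X\ell+\nu\delta$. By \eqref{delta} we have $|\Phi'|\asymp|X|$, $|\Phi''|\lesssim|X|$ and $|\Phi'''|\lesssim|X|\lambda s^{4-b}$, which gives \eqref{I1}.

The second bound is
\begin{equation}\label{I2}
|I|\lesssim\jb{X/\nu}^{1-b}\qquad\text{if }\nu\ne0.
\end{equation}
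We may assume $|X|\ge|\nu|$. Replace $\delta(s)$ by $\delta(s')$, where $s'=\min\{s,|X|/\lambda\}$. Since $|\dot\delta|\lesssim s^{-b}/\lambda$, the error is $O(|\nu||X|^{1-b})$. Now $|\delta''(s')|\lesssim|X|^{3-b}$, so two integrations by parts against $e^{\iu X\ell}$ give $O(\nu^2X^{-2}+|\nu||X|^{1-b})$. As $1<b-1<2$, \eqref{I2} follows.

Let $s_0=6C_1/\lambda$, which is less than $t/2$ for large $t$. Duhamel's formula reads
\[
\phi(\psi(t))=\phi(\Omega t+\delta(s_0))+\int_{s_0}^t\phi_\psi(\Omega t+\delta(s))\,U(s,\psi(s))\,ds.
\]
Integrate it against $\chi w\,d\omega$ and expand in Fourier series. In the first term, the mode $n=0$ gives the contribution of $f_a$. By Lemma~\ref{lem.Fourier} and \eqref{I1} with $\nu=n$ and $X=n\lambda t$, the other modes give
\[
O\big(N\lambda^3L(\lambda t)^{-3}\lambda^{b-3}\big)=O\big(NL\,t^{-b}(\lambda t)^{b-3}\big),\qquad N=N(w).
\]
Since $\lambda t\ge t^\kappa$, the sum over the layers is $o(t^{-b})$.

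The second term is $\sum_{n\ne0}\sum_k\int_{s_0}^tJ_{nk}(s)\,ds$, where
\[
J_{nk}(s)=\int\chi w\,\omega_\Omega\,\iu n\phi_nU_k(s)\,e^{\iu\Omega(nt+ks)+\iu(n+k)\delta(s)}d\Omega.
\]
By Lemma~\ref{lem.Fourier}, $J_{nk}(s)=s^{-b}\mathcal A_{nk}I$ for an integral $I$ as above, with
\[
\mathcal A_{nk}=\frac{N\lambda^2L^2|n|}{\jb{n\lambda}\jb k^3\jb{k\lambda}},\qquad X=\lambda(nt+ks),\qquad\nu=n+k.
\]
There are three cases.

(a) \emph{Nonresonant terms: $|k|s\le|n|t/2$.} Here $|X|\ge\lambda|n|t/2$ and $|\nu/X|\le3/(\lambda s)$, so \eqref{I1} applies. These terms add up to
\[
O\Big(NL^2t^{-3}\int_{1}^ts^{4-2b}ds\sum_{n\neq 0,\,k}\frac{|n|+|k|}{n^2\jb{n\lambda}\jb k^3}\Big)=O(NL^3t^{-3}),
\]
because $b>5/2$. The sum over the layers is $o(t^{-b})$.

(b) \emph{Linear terms: $k=-n$ and $s>t/2$.} These terms do not involve $\delta$. Replacing $F_\xi$ by $F$ costs $O(t^{-2b})$ in total, by \eqref{layerbound}. After that, integration over $\xi$ turns $w$ into $G$. We obtain exactly the part of $\int_{t/2}^t\Lambda_{t-s}[F(s);\phi]\,ds$ that belongs to this layer.

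(c) \emph{Echoes: $\nu\ne0$ and $|k|s>|n|t/2$.} Here $s^{-b}\lesssim t^{-b}|k/n|^b$ and $|\nu|\le3|k|$. By \eqref{I2},
\begin{equation}\label{echo}
t^b\int|J_{nk}|\,ds\lesssim\lambda^{-1}|k/n|^b\mathcal A_{nk},\qquad
\sum_{n,k}\lambda^{-1}|k/n|^b\mathcal A_{nk}\lesssim N\lambda^{3-b}L^2.
\end{equation}
As $b<3$, the last bound is summable over the layers by \eqref{N}. This proves (i).

\smallskip\noindent
\emph{Step 5: proof of (ii).}
Only the echoes remain. By \eqref{echo} and dominated convergence, we may fix the layer, $n$ and $k$. By the integrable majorant \eqref{I2}, it then suffices to show that $t^b\int J_{nk}(s)\,\pi(d\xi)\to0$ uniformly for $|n|t/(2|k|)\le s\le t$. On this range, replacing $F_\xi$ by $F$ changes $J_{nk}$ by $O(Nt^{-2b})$. So it is enough to show that
\[
\mathfrak m(s,\omega)=\int w_\xi(\omega)e^{\iu\nu\delta_\xi(s,\omega)}\pi(d\xi)
\]
tends to zero uniformly on the layer.

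For a fixed time $T$, the functions $\mathfrak m(T,\cdot)$ are uniformly Lipschitz. They tend weakly to zero, because $\E_\omega e^{\iu\nu\psi}=0$. Hence they tend to zero uniformly. For $s\ge T$ we have $|\mathfrak m(s)-\mathfrak m(T)|\lesssim T^{1-b}$. Since $T$ is arbitrary, the proof is complete.
\end{proof}

\section{The bifurcation}\label{sec.bif}

\subsection{The main result}

Put $K_c=1/D(0)$, with $D(0)$ given by \eqref{D}.

\begin{theorem}\label{thm.main}
Let $g$ satisfy Assumption~\ref{as.g}, and fix $\bar K>2/(\pi g(0))$. There is $m_0>0$ such that for every $0<m<m_0$ we have $K_c<\bar K$, and there is $K_*\in(0,K_c)$ with the following properties.
\begin{enumerate}
\item Mixing is asymptotically stable for $0<K<K_c$ and linearly unstable for $K>K_c$.
\item There is no steady state $f_a$ for $K<K_*$, and there is one for $K=K_*$. There are exactly two for $K_*<K<K_c$, with order parameters $r_-(K)<r_+(K)$. There is exactly one for $K_c\le K\le\bar K$, with order parameter $r_+(K)$. As $K\uparrow K_c$, $r_-(K)\to0$.
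\item The lower state is linearly unstable. The upper state is asymptotically stable for
\[
K_*+\exp(-m^{-1/4})\le K\le\bar K.
\]
\item The relations \eqref{asym} hold as $m\to0$.
\end{enumerate}
In particular, for all sufficiently small $m>0$, mixing and a partially locked state are simultaneously asymptotically stable on an interval of couplings of length $(1+o(1))(K_c-K_*)$.
\end{theorem}

The proof uses two lemmas. The first gives the shape of the branch.

\begin{lemma}\label{lem.Psi}
Let $\beta=\frac43g(0)$ and $\gamma=\frac\pi{16}|g''(0)|$. As $a+m\to0$,
\begin{equation}\label{normal}
\Psi(a)=\frac1{K_c}+\beta ma-\gamma a^2+\mathcal R,\qquad(a\partial_a)^j\mathcal R=o(ma+a^2),\quad j=0,1,2.
\end{equation}
\end{lemma}

The second compares the eigenvalue equations with those of the model without inertia. We write $k_j^0$, $\Psi^0$ and $D_0$ for the functions $k_j$, $\Psi$ and $D$ at $m=0$, and set $Q(z)=D_0(0)-D_0(z)$.

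\begin{lemma}\label{lem.k}
The following statements hold uniformly in $\Re z\ge0$.
\begin{enumerate}
\item[(i)] As $m\to0$, $k_j-k_j^0\to0$ for $j=0,1,2$, uniformly in $m^2\le a\le\bar K$. Also $D-D_0$ and its derivative are $O(m)$.
\item[(ii)] As $a+m\to0$ with $a\ge m^2$,
\begin{gather*}
k_{1,2}(z)=D_0(az)+o(1),\qquad k_0(z)=Q(az)/z+o(a),\\
|k_1(0)-k_1(z)-Q(az)|\le a|z|\big(o(1)+Cm\log^3(2+1/|z|)\big).
\end{gather*}
\item[(iii)] For every $a>0$, we have $0\le\Re k_{1,2}^0\le\Psi^0$. On compact sets of $a>0$, the functions $\Psi^0-\Re k_1^0$ and $|(1+z)k_0^0|$ have positive lower bounds.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The function $\Re D_0$ is $\pi/2$ times the Poisson integral of $g$. So $\Re Q(z)>0$ for $z\ne0$, and $Q(\infty)>0$. Moreover, $Q'(0)=\frac12\int(g(0)-g(\omega))\,\omega^{-2}d\omega>0$. Consequently
\begin{equation}\label{Q}
|d+Q(z)|\gtrsim d+\min\{|z|,1\}\qquad(d\ge0,\ \Re z\ge0).
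\end{equation}
By Lemma~\ref{lem.k}(i),
\[
K^{-1}-D(z)=K^{-1}-K_c^{-1}+Q(z)+O(m\min\{|z|,1\}).
\]
For $K<K_c$ this does not vanish, and Theorem~\ref{thm.stab} applies. For $K>K_c$ it changes sign on $\R^+$. This proves statement~1.

Every steady state $f_a$ has $a\le K\le\bar K$, so $ma\le\mu_0$ for small $m$. Fix a small $a_0$ and then let $m$ be small. On $(0,a_0]$, Lemma~\ref{lem.Psi} gives $\Psi'>0$ for $a\le\beta m/(4\gamma)$, and $-\Psi''\asymp1$ for larger $a$. Hence $\Psi$ increases from $1/K_c$ to a maximum at
\[
a_*=(1+o(1))\frac{\beta m}{2\gamma},
\]
and then decreases. On $[a_0,\bar K]$, Lemmas~\ref{lem.eig} and~\ref{lem.k}(i),(iii) give $a\Psi'=k_1(0)-k_2(0)<0$. Also $\bar K\Psi(\bar K)<1$, since $a\Psi(a)$ is the mean of $\cos\theta$ under a probability measure. This proves statement~2 with $K_*=1/\Psi(a_*)$.

By \eqref{normal}, $K_*^{-1}-K_c^{-1}\sim\beta^2m^2/(4\gamma)$, and $\Psi$ returns to the value $1/K_c$ at $a\sim2a_*$. Since $r=a/K$ and $K_c\to2/(\pi g(0))$, statement~4 follows.

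On the lower branch, $k_1(0)=\Psi+a\Psi'>1/K$. On $\R^+$ the function $k_1$ is real and tends to zero at infinity. So $k_1(z)=1/K$ has a positive root.

It remains to verify \eqref{criterion} on the upper branch. For $a\ge a_0$ it follows from Lemma~\ref{lem.k}(i),(iii) and the identities $\Psi=k_2(0)$ and $(1+z)k_0=\Psi-k_2+k_0$.

Now let $a_*<a\le a_0$, and put $d=-a\Psi'(a)\asymp a(a-a_*)$. We have $K-K_*\asymp(a-a_*)^2$ and $a\gtrsim m$. So the assumption on $K$ implies $d\ge\exp(-m^{-1/4})$. By Lemma~\ref{lem.eig},
\[
K^{-1}-k_1(z)=d+Q(az)+\big(k_1(0)-k_1(z)-Q(az)\big).
\]
We bound the last bracket by Lemma~\ref{lem.k}(ii). It is $o(1)$ if $a|z|\ge1$. It is $o(a|z|)$ if $\exp(-2m^{-1/4})\le|z|\le1/a$. For smaller $|z|$ it is $O(|z|\log^3(1/|z|))=o(d)$. In every case \eqref{Q} shows that $k_1(z)\ne1/K$.

Finally, for $a|z|\le1$ we have $|Q(az)/z|\gtrsim a$, and so $k_0(z)\ne0$. For $a|z|\ge1$ we have $zk_0(z)=k_2(0)-k_2(z)=Q(az)+o(1)\ne0$. Theorem~\ref{thm.stab} now gives statement~3.
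\end{proof}

\begin{remark}
The term $\beta ma$ in \eqref{normal} is proportional to $|h|$, so it is not smooth in the complex order parameter. It cannot appear in a smooth rotation-equivariant normal form. In the reduction of \cite[\S4.3]{CM} it shows up as the integral $\int g(\omega)(\lambda^2+\omega^2)^{-1}d\omega$ in the cubic coefficient. That integral diverges as $\lambda\to0+$, which is the singularity identified in \cite{BM}. For $m^2\ll K-K_c\ll1$, equation \eqref{normal} returns Kuramoto's law $r\sim K_c^{-2}\sqrt{(K-K_c)/\gamma}$. The square root is thus visible, but not at the bifurcation point itself.
\end{remark}

\begin{remark}
Our stability statements are local. We do not prove that solutions leaving mixing for $K>K_c$ converge to the upper state. The stability of that state in the exponentially small interval next to $K_*$ is also left open.
\end{remark}

\subsection{Proof of Lemma~\ref{lem.Psi}}

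Let $|\omega|>1$, and average the identity $\cL_0V_\theta=-\cos\theta$ against $d\theta/V$. This gives the exact formula $\E_\omega\cos\theta=-\mu\,\E_\omega V_\theta^2$. With \eqref{self} and \eqref{D}, we obtain
\begin{equation}\label{PsiB}
\Psi-D(0)=\int_{-1}^1(G-g(0))\sqrt{1-\omega^2}\,d\omega+\mu\int GB\,d\omega,\qquad
B=\frac{1}{2(1+\mu^2\omega^2)}-\mathbf 1_{|\omega|>1}\E_\omega V_\theta^2.
\end{equation}
The first integral is $-\gamma a^2+O(a^4)$, and this expansion may be differentiated.

Applying $\mu\partial_\mu$ to \eqref{V} gives $\cL_0(\mu\partial_\mu Y)=-\mu VY_\theta=Y+\sin\theta$. Differentiating once more, we see that $(\mu\partial_\mu)^jY$ is bounded in $C^3$ for $j\le2$, uniformly in $\omega$. Write \eqref{V} as $(1+\mu\omega\partial_\theta)Y=-\sin\theta-\mu YY_\theta$. The operator $T=(1+\mu\omega\partial_\theta)^{-1}$ is an average of translations in $\theta$, and $\mu\partial_\mu T=T^2-T$. Hence
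\[
V_\theta=-\Re\frac{e^{-\iu\theta}}{1-\iu\mu\omega}+O(\mu).
\]
Here and below, $O(\mu)$ is uniform in $\omega$ and is preserved by $(\mu\partial_\mu)^j$ for $j\le2$.

By \eqref{flow}, the invariant density is $1+O(\mu)$ times its value at $\mu=0$. At $\mu=0$ we have $\E_\omega e^{-2\iu\theta}=-(|\omega|-\sqrt{\omega^2-1})^2$. Therefore
\[
B=\tfrac12\big(|\omega|-\sqrt{\omega^2-1}\big)^2\Re(1-\iu\mu\omega)^{-2}+O(\mu)\qquad(|\omega|>1).
\]
The $O(\mu)$ term contributes $O(\mu/a)=O(m)$ to $\int GB$, and likewise to its first two derivatives under $a\partial_a$. The rest of $B$ is $O(\jb\omega^{-2})$, together with its derivatives under $\mu\partial_\mu$. By dominated convergence, $(a\partial_a)^j\int GB\to0$ for $j=1,2$, and
\[
\int GB\,d\omega\to g(0)\Big(1+\int_1^\infty\big(\omega-\sqrt{\omega^2-1}\big)^2d\omega\Big)=\frac43g(0).
\]
Substituting this in \eqref{PsiB} proves \eqref{normal}. \qed

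\subsection{Proof of Lemma~\ref{lem.k}}

In this subsection constants are independent of $m$ and of $a\le\bar K$.

\smallskip\noindent
\emph{Comparison with the M\"obius flow.}
Consider the vector fields
\[
V^\varepsilon=\frac{\omega-\sin\theta}{1+\varepsilon V_\theta},\qquad0\le\varepsilon\le\mu,
\]
and their response kernels $\Lambda^\varepsilon$. Then $\Lambda^\mu=\Lambda$, while $\Lambda^0$ belongs to the model without inertia. We claim that if $\|F\|_9\lesssim1$ and $\|F_\omega\|_8\lesssim a$, then
\begin{equation}\label{majorant}
|\Lambda^\varepsilon_\tau[F;\phi]|+|\partial_\varepsilon\Lambda^\varepsilon_\tau[F;\phi]|\lesssim\mathcal K(\tau):=
\begin{cases}\min\{a^{-1},\tau^{-1}\},&\tau\le1,\\ \tau^{-2}\log^2(2\tau),&\tau>1.\end{cases}
\end{equation}

For bounded $\omega$, differentiation in $\varepsilon$ preserves the estimates \eqref{symbols}, and $\partial_\varepsilon\Omega\in\lambda S^0$. Thus $\partial_\varepsilon$ at fixed $(\psi,\Omega)$ preserves the classes $S^p$, just as $\cD$ does. On locked layers $|\partial_\varepsilon\alpha|\lesssim\alpha$. So \eqref{layerbound} holds for both terms in \eqref{majorant}. Its sum over dyadic $\lambda$ is $O(\mathcal K)$.

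We treat the layers in $\Omega\ge2$ together. Call a function \emph{tame} if it is bounded together with its derivatives, and every derivative involving $\partial_\omega$ is $O(\omega^{-2}+a)$. The functions $1/\omega$, $V_\theta$ and $F$ are tame. Since $\int V_\theta\,d\theta=0$,
\[
\frac{2\pi}\Omega=\frac{2\pi}\omega+\frac1{\omega^2}\int_\T\frac{(1+\varepsilon V_\theta)\sin\theta}{1-\omega^{-1}\sin\theta}\,d\theta.
\]
Hence $\Omega-\omega$, $\Omega/V^\varepsilon$, $\psi-\theta$ and $U$ are tame. Let $A_n(\Omega)$ be the amplitude multiplying $e^{\iu n\Omega\tau}$ in \eqref{layerkernel}, summed over these layers. Recalling that $G=g(a\omega)$, we get
\[
\|A_n\|_{L^1}\lesssim n^{-2}a^{-1},\qquad\|\partial_\Omega A_n\|_{L^1}+\|\partial^2_\Omega A_n\|_{L^1}\lesssim n^{-2},
\]
and the same bounds for $\partial_\varepsilon A_n$. Up to two integrations by parts now give \eqref{majorant}. We note that
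\begin{equation}\label{Kint}
\int\mathcal K\,d\tau\lesssim\log(2+1/a),\qquad\int|1-e^{-z\tau}|\,\mathcal K\,d\tau\lesssim|z|\log^3(2+1/|z|).
\end{equation}

Let $\cL_z^0=1+\mu(z+\omega\partial_\theta)$. Define $\tilde k_{1,2}$ as $k_{1,2}$, but with $\Lambda^0$ and $\cL_z^0$ in place of $\Lambda$ and $\cL_z$. We have
\[
\cL_z^{-1}-(\cL_z^0)^{-1}=-\mu\cL_z^{-1}\partial_\theta Y(\cL_z^0)^{-1},\qquad\partial_z\cL_z^{-1}=-\mu\cL_z^{-2}.
\]
The commutators of these inverses with $\partial_\omega$ carry a factor $\mu$, and $\mu\le a$. So \eqref{majorant} applies to all the fields that occur. It shows that $k_j-\tilde k_j=\int_0^\infty e^{-z\tau}e_j(\tau,z)\,d\tau$, with $|e_j|\lesssim\mu\mathcal K$ and $|\partial_ze_j|\lesssim\mu^2\mathcal K$. The same argument compares $k_0$ with $k_0^0$. By \eqref{Kint},
\begin{equation}\label{compare}
\begin{gathered}
|k_{1,2}-\tilde k_{1,2}|+|k_0-k_0^0|\lesssim\mu\log(2+1/a),\\
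|(k_1-\tilde k_1)(z)-(k_1-\tilde k_1)(0)|\lesssim\mu|z|\big(\log^3(2+1/|z|)+\mu\log(2+1/a)\big).
\end{gathered}
\end{equation}

\smallskip\noindent
\emph{The M\"obius kernels.}
The flow $\dot\theta=\omega+\Im(qe^{-\iu\theta})$ preserves Poisson kernels and point masses. For these, $\zeta=\E_\omega e^{\iu\theta}$ obeys $\dot\zeta=\iu\omega\zeta+\frac12(q-\bar q\zeta^2)$; see \cite{OA}. Linearize this equation at $q=1$ and return to the original units, with $\fz=az$. The result is
\begin{equation}\label{Mobius}
\tilde k_{1,2}=\frac12\int\frac{g(\omega)}{\fz+\sigma}\Big(\frac1{1+m(\fz-\iu\omega)}\mp\frac{\zeta^2}{1+m(\fz+\iu\omega)}\Big)d\omega,
\end{equation}
where
\[
\sigma=\sqrt{a^2-\omega^2}=-\iu\omega+a\zeta,\qquad\zeta=\frac a{\sigma-\iu\omega}.
\]
Here $\sigma$ is analytic for $y=\Im\omega>0$, with $\Re\sigma\ge y$ and $|\zeta|\le\min\{1,a/y\}$. Formula \eqref{Mobius} gives $k_{1,2}^0$ at $m=0$, and $D(\fz)$ at $a=0$.

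Extend $g$ by its third order Taylor polynomial in $\iu y$, cut off to $y\le1$. The extension $\tilde g$ satisfies $|\bar\partial\tilde g|\lesssim y^3\jb{\Re\omega}^{-2}$. By Stokes' formula, \eqref{Mobius} becomes an integral over the strip $0<y<1$, with $g$ replaced by a constant multiple of $\bar\partial\tilde g$.

Let $\Re\fz\ge-y/2$. Then $|\fz+\sigma|\ge y/2$, and both filters $1+m(\fz\mp\iu\omega)$ have modulus at least $1/2$. Also
\[
|\fz-\iu\omega|\le|\fz+\sigma|+a,\qquad|\fz+\iu\omega|\le|\fz+\sigma|+a/|\zeta|.
\]
Hence the factor multiplying $\bar\partial\tilde g$ changes by $O(m/y)$ when $m$ is set to zero. It changes by a further $O(a/y^2)$ when $a$ is set to zero. By Cauchy's estimate, a derivative in $\fz$ at $\Re\fz\ge0$ costs one more power of $y$. Therefore, uniformly in $\Re\fz\ge0$ and together with one derivative in $\fz$,
\begin{equation}\label{C1}
\tilde k_{1,2}-k_{1,2}^0=O(m),\qquad D-D_0=O(m),\qquad k_{1,2}^0-D_0(\fz)=O(a).
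\end{equation}
Now (i) and (ii) follow from \eqref{compare}, \eqref{C1} and the identity $zk_0^0(z)=k_2^0(0)-k_2^0(z)$. Here we use that $m\log(2+1/a)\to0$ when $a\ge m^2$.

\smallskip\noindent
\emph{The model without inertia.}
Statement (iii) is essentially the linear stability of Kuramoto's PLS; see \cite{MS,DFG}. We include a short proof, in the rescaled units.

Let $y>0$ and $\omega_y=\sqrt{1+y^2}$. On $[-1,1]$ put $\sigma=\sqrt{1-\omega^2}$, $c_1=\omega^2$ and $c_2=\sigma^2$. The Sokhotski--Plemelj formula in \eqref{Mobius} gives
\[
\Re k_j^0(\iu y)=\int_{-1}^1\frac{G\,\sigma c_j}{\sigma^2+y^2}\,d\omega+G(\omega_y)\Gamma_j\ge0,\qquad
\Gamma_1=\pi y(\omega_y-y),\quad\Gamma_2=\frac{\pi y^2(\omega_y-y)}{\omega_y}.
\]
Let $p_j=1-c_j/(\sigma^2+y^2)$. From $\int_{-1}^1\sigma(\sigma^2+y^2)^{-1}d\omega=\pi(1-y/\omega_y)$ one checks that $\Gamma_j=\int_{-1}^1\sigma p_j\,d\omega$. Thus
\[
\Psi^0-\Re k_j^0(\iu y)=\int_{-1}^1\big(G(\omega)-G(\omega_y)\big)\,p_j\,\sigma\,d\omega,
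\]
and this formula extends to $y=0$ by continuity.

The first factor under the integral is nonnegative, nonconstant, and nonincreasing in $|\omega|$. For $j=2$ and $y>0$ the integral is positive, because $p_2>0$. For $j=1$ it is positive for all $y\ge0$ by Chebyshev's integral inequality. Indeed, $p_1$ is strictly decreasing in $|\omega|$ and $\int\sigma p_1\,d\omega\ge0$. Negative $y$ are covered by complex conjugation.

By the maximum principle, $0\le\Re k_j^0\le\Psi^0$ on the closed half-plane. The upper bound is strict except for $j=2$, $z=0$. So $k_0^0=(\Psi^0-k_2^0)/z$ does not vanish for $z\neq0$, and $k_0^0(0)>0$ by Hopf's lemma. The representation on the strip shows that these functions are continuous in $(a,z)$, and that $k^0_{1,2}\to0$ as $z\to\infty$ locally uniformly in $a>0$. This gives the uniform lower bounds. \qed

\section{Examples}\label{sec.examples}

Let the graphs in \eqref{KM} converge to a graphon $W$ on $[0,1]^2$. The mean field model of \cite{CM} is \eqref{Vlasov} for a family $f(t,x)$, $x\in[0,1]$, with
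\[
h(t,x)=\bW\Big[\int e^{\iu\theta}df(t,\cdot)\Big](x),\qquad\bW[\phi](x)=\int_0^1W(x,y)\phi(y)\,dy.
\]

\begin{theorem}\label{thm.graph}
Let $W$ be bounded, symmetric and nonnegative, with $\int W(x,y)\,dy\equiv d_W>0$. Suppose that $d_W$ is a simple eigenvalue of $\bW$. Then Theorem~\ref{thm.main} holds for the $x$-independent states, with $K$ replaced by $d_WK$ and with $m_0$ depending also on $W$.

Asymptotic stability holds for $x$-dependent data such that $f(0,x)$ is $M$-regular and lies in $\mathcal N$ for every $x$. The decay is uniform in $x$, and the phase $\varphi(t)$ is common to all $x$.
\end{theorem}

\begin{proof}
We may assume $d_W=1$. Only the stability statements need proof. Let $\Pi$ be the mean over $x$, and put $\dot\varphi=\Pi u_2$. We repeat the proof of Theorem~\ref{thm.stab}, measuring $u$ in $L^\infty(0,1)$. Lemma~\ref{lem.mix} applies at every $x$. Its part (ii) is uniform in $x$, since $x$ may vary along the sequence. The linear feedback now has the symbol
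\[
K\bW\operatorname{diag}(k_1,\ k_2-k_0\Pi).
\]
On constants this is the symbol already treated.

On functions with mean zero, the spectrum of $\bW$ lies in $[-1,\varkappa_1]$ for some $0\le\varkappa_1<1$. This holds in $L^\infty$ as well as in $L^2$, because $\bW$ maps $L^2$ into $L^\infty$. For $\varkappa$ in this interval and $j=1,2$, Lemma~\ref{lem.k}(i),(iii) gives
\[
\Re\big(1-\varkappa Kk_j(z)\big)\ge1-\varkappa_1-o(1)>0\qquad(\Re z\ge0).
\]
By the Paley--Wiener theorem, $1-\varkappa Kk_j$ is invertible in the Banach algebra of Laplace transforms of $\mathbb C\delta+L^1(\R^+)$. The inverse is analytic in $\varkappa$ near $[-1,\varkappa_1]$. Integrate it against $(2\pi\iu)^{-1}(\varkappa-\bW)^{-1}d\varkappa$ along a contour around this interval. We obtain a resolvent kernel that is integrable in the operator norm, which is all that the proof of Theorem~\ref{thm.stab} requires.

For mixing, use $0\le\Re D_0\le D_0(0)$ and $D=D_0+O(m)$ in the same way.
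\end{proof}

\subsection{Erd\H{o}s--R\'enyi graphs}
Here $W\equiv p$, so $d_W=p$ and $\bW$ vanishes on functions with mean zero. The fold and the loss of stability of mixing occur at $K_*/p$ and $K_c/p$.

\subsection{Small-world graphs}
Here $W=1-p$ if the distance between $x$ and $y$ on $\R/\mathbb Z$ is less than $\rho$, and $W=p$ otherwise, where $p,\rho\in(0,1/2)$. Then $d_W=2\rho+p-4\rho p$. This eigenvalue is simple because $W>0$. So on both families of graphs considered in \cite{CM}, the onset of synchronization at positive coupling is discontinuous and hysteretic for all sufficiently small inertia.

\end{document}
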